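# Learning to Incentivize High-Quality Content from Clicks: First-Best Welfare and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform that rewards producers only with recommendations must use the same resource to serve users and to make production worthwhile. We study a platform that sees one noisy click per round and faces $P$ adaptive, non-myopic producers with arbitrary private costs and discount factors. We give an algorithm whose user welfare approaches the first-best at every Bayes–Nash equilibrium, provided that the producers' planning horizons are long, but short relative to the number of rounds $T$. Both conditions are necessary. We then determine how much welfare can be learned quickly. For horizons between $T^a$ and $T^{1-a}$, a polynomial-time algorithm reaches a fraction $1-(1-1/P)^P\ge 1-1/e$ of the first-best with polynomially small error, in any dimension. For every larger fraction, the minimax error is $\Theta(1/\sqrt{\log T})$. The lower bound holds even for cooperative producers, so self-interest does not move the threshold. In contrast, on some instances every no-regret algorithm is limited to about half of the first-best.

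## 1 Introduction

On a content platform, a recommendation is both a service to a user and a payment to a producer. The recommendation algorithm therefore helps decide which content gets made. Hu, Jagadeesan, Jordan and Steinhardt (2023) showed that this can defeat standard online learning: under Hedge or EXP3, discounting producers let their effort decay to zero. They restored effort by punishing producers who miss carefully chosen targets.

Their remedy involves no learning. The targets are computed from a known cost function, discount factor and user distribution. They are enforced by observing all content exactly, against identical producers who fix their content in advance. Hu et al. leave open bandit feedback, noisy feedback, adaptive producers and heterogeneous costs. Behind these questions is a more basic one: *can a platform that knows nothing about its producers learn to obtain the best content that its audience can pay for?*

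We answer this question with all four extensions present at once. Our benchmark is the first-best welfare $\mathrm{OPT}$. This is what a fully informed planner could achieve by dictating content, subject only to each producer breaking even. Table 1 summarizes the results.

We begin with three limits. No-regret algorithms can lose half of $\mathrm{OPT}$, even when they know the costs (Proposition 2). Reaching any fraction of $\mathrm{OPT}$ above
$$\rho_P:=1-(1-1/P)^P$$
to within $\epsilon$ takes $\exp(\Omega(1/\epsilon^2))$ rounds (Theorem 3). And no constant fraction is attainable if a producer's planning horizon is bounded, or is comparable to $T$ (Proposition 4).

We then give algorithms that overcome the first limit and match the other two. `BoostPrice` obtains $\rho_P\mathrm{OPT}-\epsilon$ once $T$ exceeds the producers' horizons by a factor $\mathrm{poly}(P/\epsilon)$ (Theorem 8). `BoostCatalog` obtains $\mathrm{OPT}-\epsilon$ once this factor is $(2P)^{O(1/\epsilon^2)}$ (Theorem 9). Both guarantees hold at every equilibrium, including equilibria sustained by threats, and neither depends on the dimension.

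Three tools underlie these algorithms. The first removes discounting from the equilibrium analysis (Lemma 5). The second uses clicks to learn what a producer would make under a given reward, and at what cost (Lemma 6). The third sustains any approximately break-even plan (Lemma 7).

**Table 1.** User welfare at equilibrium. Here $H$ is the producers' planning horizon. The last two rows assume $H\ge\mathrm{poly}(P/\epsilon)$.

| Algorithm | Platform's information | Welfare |
|---|---|---|
| `LinHedge`, `LinEXP3` (Hu et al.) | exact feedback | tends to $0$ |
| `PunishUserUtility` (Hu et al.) | all parameters and all content | value of a static program, at most $\mathrm{OPT}$ |
| Any no-regret algorithm (Prop. 2) | all parameters and all content | about $\mathrm{OPT}/2$ at best, on some instances |
| Any algorithm (Thm. 3) | the prior and all content | $\alpha\mathrm{OPT}-\epsilon$ with $\alpha>\rho_P$ needs $T\ge e^{\Omega(1/\epsilon^2)}$ |
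| `BoostPrice` (Thm. 8) | users and clicks | $\rho_P\mathrm{OPT}-\epsilon$ for $T\ge H\cdot\mathrm{poly}(P/\epsilon)$ |
| `BoostCatalog` (Thm. 9) | users and clicks | $\mathrm{OPT}-\epsilon$ for $T\ge H\cdot(2P)^{O(1/\epsilon^2)}$ |

### 1.1 Related Work

**Producer incentives in recommender systems.** We build on Hu et al. (2023), who extend the static model of Jagadeesan et al. (2023). Yao et al. (2023) show that competition for exposure can make welfare arbitrarily poor. Golrezaei et al. (2026) and Chen et al. (2026) design static recommendation mechanisms for a known cost model or prior. Anagnostides et al. (2026) give monetary rules that need no knowledge of costs and have constant price of anarchy, for a principal who can evaluate the contributions.

Mladenov et al. (2020) and Ben-Porat and Torkan (2023) subsidize producers who leave unless they receive enough exposure. Our benchmark has similar constraints. In those works, however, content is fixed and the exposure requirements are known.

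**Learning against non-myopic agents.** Amin et al. (2013) and Haghtalab et al. (2022) learn from a single discounting agent by reacting slowly. Hu et al. observe that slow reactions destroy the incentive to invest. We use both time scales: effort is rewarded quickly, and the information it reveals is used slowly.

Among works with several agents, Braverman et al. (2019) show that strategic arms can collude against no-regret algorithms. They and Esmaeili et al. (2025) obtain the second-best arm's value under private information. Collina et al. (2024) use payments to compete with the best single agent at non-responsive equilibria. We compete with the first-best of the whole market, at all equilibria and without payments. Our enforcement procedure descends from the review strategies of Radner (1985).

**Combinatorial auctions.** The constant $\rho_P$ is familiar from welfare maximization with XOS valuations and honest bidders (Dobzinski and Schapira, 2006; Feige, 2009; Dobzinski et al., 2010). We borrow item prices, independent rounding and the random partitions of Nisan (2002) from this literature. In our problem, each producer must also be paid in the goods being allocated, and every query must be answered through costly hidden actions.

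## 2 Model

Users are drawn from a distribution $\mathcal D$ on unit vectors in $\mathbb R^D_{\ge0}$. Content lies in $\mathbb B=\{p\in\mathbb R^D_{\ge0}:\|p\|\le1\}$, and user $u$ values content $p$ at $\langle u,p\rangle\in[0,1]$. We write $\|p\|_{\mathcal D}^2=\mathbb E\langle u,p\rangle^2$, and $\mathrm{clip}_I$ for projection onto an interval $I$.

**Online learning framework.** Each round $t=1,\dots,T$ proceeds as follows.

1. Each producer $j\in[P]$ creates content $p_j^t$.
2. A fresh user $u^t\sim\mathcal D$ arrives. The platform sees $u^t$ and recommends $A^t\in[P]\cup\{\bot\}$.
3. The platform sees a click $r^t\sim\mathrm{Bernoulli}(\langle u^t,p^t_{A^t}\rangle)$, where $p^t_\bot=0$.

The platform commits to its algorithm in advance. It may toss finitely many coins at any point and may disclose them. Our algorithms disclose every coin as it is tossed, and their only inputs are $P$, $T$ and $\epsilon$.

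**Producer incentives.** The *type* of producer $j$ consists of:

- a content set $\mathcal C_j\subseteq\mathbb B$ containing $0$;
- a measurable cost function $c_j:\mathcal C_j\to[0,\infty)$ with $c_j(0)=0$;
- a discount factor $\beta_j\in(0,1)$, whose *horizon* is $H_j=1/(1-\beta_j)$.

The producer's payoff in round $t$ is $\mathbf 1[A^t=j]-c_j(p_j^t)$. It maximizes the expected sum of these payoffs with weights $\beta_j^{t-1}$.

Types are drawn from an arbitrary joint prior. Each producer knows the prior, $\mathcal D$ and its own type. A degenerate prior gives *complete information*. Producers are adaptive: they observe past users, recommendations, clicks and disclosed coins. Our results hold whether or not they also observe each other's past content. *Equilibrium* means Bayes–Nash equilibrium, with no refinement.

To avoid measurability issues, we take $\mathcal D$ and the prior to have finite support. No bound depends on the support sizes. Equilibria exist when content sets are finite, by Nash's theorem. They also exist when content sets are compact, costs are continuous and rivals' content is unobserved (Glicksberg, 1952).

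**Performance metric.** The user welfare is $W=\frac1T\sum_t r^t$. A *plan* is a joint distribution of $(p_1,\dots,p_P,u,A)$ in which $p_j\in\mathcal C_j$ and $u\sim\mathcal D$ is independent of $(p_1,\dots,p_P)$. A plan is *viable* if
$$\mathbb E\,c_j(p_j)\le\mathbb P[A=j]\qquad\text{for all }j.$$
The first-best $\mathrm{OPT}$ is the supremum of $\mathbb E\langle u,p_A\rangle$ over viable plans. It is a function of the realized types.

**Proposition 1.** *Under complete information, play in a uniformly random round of any equilibrium is a viable plan. Hence $\mathbb EW\le\mathrm{OPT}$, even for an algorithm that knows the types and observes all content.*

### 2.1 Model Discussion

Taking $\mathcal C_j=\mathbb B$ and $c_j(p)=\|p\|^c$ gives the producers of Hu et al., restricted to the unit ball so that utilities are click probabilities. Every feasible point of their welfare program lies in this ball and is a viable plan. So $\mathrm{OPT}$ is at least the welfare guaranteed by `PunishUserUtility`. We also allow fixed costs, non-convex costs and specialized skills.

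A round is the arrival of one user, so $H_j$ counts the users that the whole platform serves during a producer's planning period. This is typically a large number. Our guarantees require it to be large, and they concern average welfare. Those of Hu et al. hold round by round and for every discount factor, which is possible because they observe content exactly.

## 3 Limits on Learnable Welfare

This section presents three obstacles. The proofs are in Appendix B.

### 3.1 No-regret learning can lose half of the welfare

Following Neu and Olkhovskaya (2020), define the average regret by
$$\mathrm{Reg}=\max_\pi\frac1T\,\mathbb E\sum_t\big(\langle u^t,p^t_{\pi(u^t)}\rangle-r^t\big),$$
where $\pi$ ranges over maps from users to producers.

**Proposition 2.** *For each $\nu\in(0,1/4]$, there is a complete-information instance with $P=2$ such that, for all discount factors, algorithms and equilibria,*
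$$\mathbb EW\le\frac{1+\nu}{2(1-2\nu)}\Big(1+\frac{2\,\mathrm{Reg}}{\nu^2}\Big)\mathrm{OPT}.$$

Valuable niche content may have to be financed with users who slightly prefer something else. A no-regret algorithm cannot keep making such recommendations, however quickly it reacts.

### 3.2 Exceeding $\rho_P$ takes exponentially long

**Theorem 3.** *Fix $P\ge2$ and $\alpha\in(\rho_P,1]$. There is $b>0$ such that, for all sufficiently small $\epsilon$, some instance with independent types and $D=O(1/\epsilon^2)$ has the following property. If $T\le e^{b/\epsilon^2}$, then every algorithm and every strategy profile satisfy*
$$\mathbb EW\le\alpha\,\mathbb E[\mathrm{OPT}]-\epsilon.$$
*This holds even if the platform knows the prior and observes all content.*

*Proof sketch.* Each producer can serve exponentially many audiences. Some choice of audiences covers all users, while uncoordinated choices cover about a $\rho_P$ fraction. Coordinating requires finding a common element of independent random sets, and each round reveals too little information to do so.

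### 3.3 Horizons must be neither too short nor too long

**Proposition 4.** *Let $D=1$, and suppose that only one producer can create nonzero content. Let $H$ be its horizon.*

*(a) There is an instance with $\mathrm{OPT}=1/(2H)$ on which every algorithm has $\mathbb EW=0$ at every equilibrium.*

*(b) For all $\alpha\in(0,1]$ and $s>0$, there is $\zeta>0$ with the following property. If $H\ge2$ and $T\le sH$, then every algorithm has an instance on which $\mathbb EW\le\alpha\,\mathrm{OPT}-\zeta$ at every equilibrium.*

In (a), clicks are too rare to reward effort in time. In (b), the producer gains by pretending that its costs are high, much like the patient buyer of Amin et al. (2013).

## 4 Eliciting and Sustaining Producer Effort

We now develop the tools used by our algorithms. The proofs are in Appendices A and C.

### 4.1 Removing discounting

Fix an interval $J$ of rounds, and condition on what producer $j$ knows when $J$ begins. We say that $j$ *can secure $v$ with lag $B$* if the following holds from every round $t\in J$ and every history. The producer has a strategy whose expected undiscounted payoff over rounds $t,\dots,t+n-1$ is at least $vn-B$, for every $n$ with $t+n-1\in J$, whatever the other producers do.

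**Lemma 5.** *Suppose that $j$ can secure $v\in[0,1]$ with lag $B\ge0$. At every equilibrium, its conditional expected average payoff over $J$ is at least*
$$v-\frac B{H_j}-\frac{2H_j}{|J|}.$$

The lemma assumes nothing about what happens after $J$. It therefore covers both later retaliation by rivals and the platform's later use of what it has learned. Its two error terms correspond to the two parts of Proposition 4.

### 4.2 Queries from clicks

Let $\bar c_j(p)$ be the infimum of $\mathbb E\,c_j(X)$ over finitely supported $X\in\mathcal C_j$ with mean $p$. It is $\infty$ if there is no such $X$.

Fix an integer $M\ge1$. A *score* is a function $\phi(u,z)\in[0,M]$ that is $M$-Lipschitz in $z\in[0,1]$. Define
$$R_\phi(p)=\mathbb E\,\phi(u,\langle u,p\rangle),\qquad U_j(\phi)=\sup_p\big[R_\phi(p)-\bar c_j(p)\big].$$
We want to learn a near-maximizer and its cost. A *trial* with score $\phi$ lasts $\ell=(M+2)L$ rounds:

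1. Recommend $j$ for $L$ rounds. Choose $\hat p\in\mathbb B$ to minimize $\frac1L\sum_t(\langle u^t,p\rangle-r^t)^2$ to within $L^{-1/2}$.
2. Recommend nobody for $L$ rounds. Let $\hat R$ be the mean of $\phi(u,\langle u,\hat p\rangle)$ over these users.
3. Of the next $ML$ rounds, give the first $\lfloor L\hat R\rfloor$ to $j$ and the rest to nobody.

> **Algorithm 1: `Query`$(j,\phi)$, given $Z$ rounds**
>
> For each epoch $i=1,\dots,m$, repeat the trial with score $(i/m)\phi$ as often as fits in $Z/m$ rounds. At the end of the epoch, select one of its trials uniformly at random, with outputs $(\hat p_i,\hat R_i)$.
>
> Return $\hat p=\hat p_m$, $\ \hat U=\sum_i\hat R_i/i$, and $\hat\kappa=\mathrm{clip}_{[0,2M]}(\hat R_m-\hat U)$.

The cost estimate $\hat\kappa$ is a discrete form of the envelope formula of Myerson (1981). Call the answer *$\delta$-accurate* if $|\hat U-U_j(\phi)|\le\delta$ and there is a *witness* $p$ with
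$$\|\hat p-p\|_{\mathcal D}\le\delta,\qquad|\hat\kappa-\bar c_j(p)|\le\delta,\qquad R_\phi(p)-\bar c_j(p)\ge U_j(\phi)-\delta.$$

**Lemma 6.** *For $\delta\in(0,1/4]$, there are $m,L,Q\le\mathrm{poly}(M/\delta)$ such that the following holds when $Q\le H_j\le Z/Q$. At every equilibrium, conditionally on what $j$ knows when the query begins, the answer is $\delta$-accurate with probability at least $1-\delta$.*

### 4.3 Enforcing click quotas

A *rule* $\pi$ maps users to $[P]$. Fix $\sigma\le1/(4P)$ and a lottery $\Pi$ over rules, and let $x_j=\mathbb P[\pi(u)=j]$. A *response* of producer $j$ is a random content $p\in\mathcal C_j$ whose law may depend on $\pi$. A quota $h_j\ge0$ is *affordable* if some response satisfies
$$\mathbb E\big[\mathbf 1[\pi(u)=j]\langle u,p\rangle\big]\ge h_j,\qquad\mathbb E\,c_j(p)\le x_j+\sigma.$$

> **Algorithm 2: `Quota`$(\Pi,h)$, given $Z$ rounds**
>
> Let $\Pi'$ draw each of the $P$ constant rules with probability $3\sigma$, and otherwise draw from $\Pi$. Set $h_j'=(1-3P\sigma)h_j$ and $S_j(y)=\mathrm{clip}_{[0,1]}\big((y-h_j'+3\sigma)/\sigma\big)$. Each producer starts with *standing* $s_j=1$. Repeat the following in blocks of $L$ rounds.
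>
> 1. In each round, publicly draw $\pi\sim\Pi'$ before content is chosen.
> 2. When user $u$ arrives, let $j=\pi(u)$. With probability $\sigma$, *audit* $j$ by recommending it. Otherwise recommend $j$ with probability $s_j$, and nobody with the remaining probability.
> 3. After the block, set $s_j=S_j(\hat y_j)$, where $\sigma L\hat y_j$ is the number of clicks on $j$ in that block's audits.

**Lemma 7.** *There are $L,Q\le\mathrm{poly}(1/\sigma)$ such that the following holds when $Q\le H_j\le Z/Q$ and $h_j$ is affordable. At every equilibrium, conditionally on what $j$ knows when `Quota` begins, its expected number of clicks per round is at least $(1-3P\sigma)h_j-7\sigma$.*

Within `Quota`, a producer's exposure depends only on its own clicks, so rivals cannot hurt it. The function $S_j$ is steep, and it reaches $1$ slightly below the quota. This makes meeting most of the quota better than settling for a partial standing.

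## 5 Learning High User Welfare

### 5.1 Algorithm

It remains to find good rules and affordable quotas. Our rules recommend the producer with the highest predicted utility plus a producer-specific *boost* $\mu_j$. The boosts are Lagrange multipliers for the break-even constraints.

For an internal accuracy $\varepsilon\le1/20$, set
$$M=\lceil P/\varepsilon\rceil,\qquad\sigma=1/M,\qquad K=16M^6,\qquad\delta=M^{-10}/100.$$
The first $\varepsilon T$ rounds are divided equally among a predetermined number of *slots*. Each slot is used either for one query or for sampling users while recommending nobody.

> **Algorithm 3: `Boost`**
>
> Start with $\mu_j=\sigma$ for all $j$. For $k=1,\dots,K$:
>
> 1. Run a *proposal step* (Section 5.2 or 5.3). It returns a lottery over lists $(\hat p_j,\hat\kappa_j)_{j\in[P]}$ of query answers. Each list defines a rule $\pi(u)\in\arg\max_j(\langle u,\hat p_j\rangle+\mu_j)$.
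> 2. Let $w_j^k=\mathbb E[\mathbf 1[\pi(u)=j]\langle u,\hat p_j\rangle]$, $x_j^k=\mathbb P[\pi(u)=j]$ and $\kappa_j^k=\mathbb E\hat\kappa_j$. Use one slot to form sample means $\hat w_j^k$ and $\hat x_j^k$.
> 3. Update $\mu_j\leftarrow\mathrm{clip}_{[\sigma,2M]}\big(\mu_j+(\kappa_j^k-\hat x_j^k)/\sqrt K\big)$.
>
> Let $\Pi$ be the uniform mixture of the $K$ lotteries over rules, and let $h_j=(\frac1K\sum_k\hat w_j^k-2\delta)_+$. Run `Quota`$(\Pi,h)$ for the remaining rounds.

The proposal step tries to maximize the Lagrangian
$$\Lambda_\mu(\mathbf p,\boldsymbol\kappa)=\mathbb E_u\max_j\big(\langle u,p_j\rangle+\mu_j\big)-\sum_j\mu_j\kappa_j.$$

### 5.2 Welfare analysis: Reaching $\rho_P$ in polynomial time

`BoostPrice` puts a price on each user and raises the prices of users that several producers want. Let $\mu_{\max}=\max_j\mu_j$ and $v_j(u,p)=(\langle u,p\rangle+\mu_j-\mu_{\max})_+$. Starting from $\lambda^1\equiv0$, the proposal step repeats the following for $i=1,\dots,M^2$.

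1. Query each producer $j$ with the score
$$\phi(u,z)=\frac{\rho_P}{\mu_j}\big(z+\mu_j-\mu_{\max}-\lambda^i(u)\big)_+,$$
and call the answer $(\hat p_j^i,\hat\kappa_j^i)$.
2. Set
$$\lambda^{i+1}(u)=\mathrm{clip}_{[0,1]}\Big(\lambda^i(u)+\frac{|\{j:v_j(u,\hat p_j^i)>\lambda^i(u)\}|-1}{PM}\Big).$$

The returned lottery picks one of each producer's $M^2$ answers uniformly, independently across producers. A user's price is computed on demand by replaying the updates.

**Theorem 8.** *There is an absolute constant $C$ such that the following holds for all $P\ge1$ and $\epsilon\in(0,1/2]$, with $Q=(P/\epsilon)^C$. Suppose that every horizon satisfies $Q\le H_j\le T/Q$. Then at every equilibrium of `BoostPrice` with $\varepsilon=\epsilon/22$,*
$$\mathbb EW\ge\rho_P\,\mathbb E[\mathrm{OPT}]-\epsilon.$$
*The algorithm runs in time polynomial in $P$, $D$ and $T$.*

*Proof sketch.* The price updates solve a fractional version of the problem, and independent rounding keeps a $\rho_P$ fraction of its value. Collisions in the rounding also cost producers exposure. But collisions leave other users unclaimed, and these users go to the producer with the largest boost. In the Lagrangian, this makes up for the lost exposure. The full proof is in Appendix D.

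### 5.3 Welfare analysis: Reaching the first-best

`BoostCatalog` asks each producer about every entry of a catalog $\mathcal Z\subset\mathbb R^D$.

To build the catalog, draw $n=\lceil C_0\ln(2P)/\varepsilon^2\rceil$ uniform vectors $g_i\in\{\pm1\}^D$, where $C_0$ is a large absolute constant. Include the $2^n$ points $\frac2n\sum_is_ig_i$ with $s\in\{\pm1\}^n$. Take the union of $\lceil\log_2(1/\delta)\rceil$ independent such batches. This is a variant of the sign sketches for inner products of Kremer et al. (1999). If $(3/\varepsilon)^D$ is smaller than this catalog's size, use an $\varepsilon$-net of $\mathbb B$ instead.

Each $z\in\mathcal Z$ defines a quality target $q(u)=\mathrm{clip}_{[0,1]}(\langle u,z\rangle-\varepsilon)$. The score $\phi_{j,q}(u,y)=\min\{y,q(u)\}/\mu_j$ rewards quality up to that target. The proposal step draws a fresh catalog and proceeds as follows.

1. Estimate each $U_j(\phi_{j,q})$ by the median of $O(\log(P|\mathcal Z|/\delta))$ queries.
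2. Using these medians and a sample of users, choose targets $q_1,\dots,q_P$ that maximize the estimate of
$$\Psi(\mathbf q)=\mathbb E_u\Big[\max_j\big(q_j(u)+\mu_j\big)-\sum_jq_j(u)\Big]+\sum_j\mu_jU_j(\phi_{j,q_j}).$$
3. Query each $j$ once more with $\phi_{j,q_j}$, and return this single list.

**Theorem 9.** *There is an absolute constant $C$ such that the following holds for all $P\ge1$ and $\epsilon\in(0,1/2]$. Let*
$$Q=(P/\epsilon)^C,\qquad N=\min\big\{(2P)^{C/\epsilon^2},\,(C/\epsilon)^D\big\}.$$
*Suppose that every horizon satisfies $Q\le H_j\le T/(QN)$. Then at every equilibrium of `BoostCatalog` with $\varepsilon=\epsilon/22$,*
$$\mathbb EW\ge\mathbb E[\mathrm{OPT}]-\epsilon.$$

This theorem bounds the number of rounds only. The maximization in step 2 is by exhaustive search.

### 5.4 The threshold

Let $\mathcal E_\alpha$ be the minimax value of $(\alpha\,\mathbb E[\mathrm{OPT}]-\mathbb EW)_+$. The infimum is over algorithms. The supremum is over dimensions, user distributions, priors with horizons in $[H_-,H_+]$, and equilibria.

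**Corollary 10.** *Fix $P\ge2$ and $\alpha\in(0,1]$.*

*(a) Along any sequence of parameters $(T,H_-,H_+)$, we have $\mathcal E_\alpha\to0$ if and only if $H_-\to\infty$ and $T/H_+\to\infty$.*

*(b) If $T^a\le H_-\le H_+\le T^{1-a}$ for a fixed $a>0$, then as $T\to\infty$,*
$$\mathcal E_\alpha\le T^{-\Omega(1)}\quad\text{if }\alpha\le\rho_P,\qquad\qquad\mathcal E_\alpha=\Theta\big(1/\sqrt{\log T}\big)\quad\text{if }\alpha>\rho_P.$$

*Proof.* Part (a) follows from Theorem 9 and Proposition 4. For (b), apply Theorem 8 with $\epsilon=PT^{-a/C}$, Theorem 9 with $\epsilon$ a large multiple of $1/\sqrt{\ln T}$, and Theorem 3 with $\epsilon=\sqrt{b/\ln T}$. ∎

## 6 Discussion

A platform that sees only users and clicks can approach the welfare of a fully informed planner. The largest fraction that it can learn at a polynomial rate, uniformly in the dimension, is $\rho_P$. This fraction is the same for strategic and for cooperative producers. Our positive results use equilibrium only through the conclusion of Lemma 5, so they extend to any producer behavior that satisfies that conclusion.

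Several questions remain. Our polynomials have large, unoptimized degree, and the optimal exponent for $\alpha\le\rho_P$ is unknown. For bounded horizons the first-best is out of reach, and one would like to compete with the best informed algorithm instead. Theorem 3 relies on producers not knowing each other's types, so faster learning may be possible under complete information. Finally, our algorithms learn once and then commit, which would not suffice if costs drift or producers enter and leave.

## References

- K. Amin, A. Rostamizadeh, U. Syed. Learning prices for repeated auctions with strategic buyers. NeurIPS, 2013.
- I. Anagnostides, K. Bhawalkar, C. Liaw, A. Mehta, R. Paes Leme, Y. Teng, G. Velegkas, W. Zheng. Compensation design. arXiv:2607.14438, 2026.
- Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
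- B. Bauer, P. Farshim, S. Mazaheri. Combiners for backdoored random oracles. CRYPTO, 2018.
- O. Ben-Porat, R. Torkan. Learning with exposure constraints in recommendation systems. WWW, 2023.
- M. Braverman, J. Mao, J. Schneider, S. M. Weinberg. Multi-armed bandit problems with strategic arms. COLT, 2019.
- Y. Chen, F. Li, M. Preuss. Algorithmic attention and content creation on social media platforms. arXiv:2609.15573, 2026.
- N. Collina, V. Gupta, A. Roth. Repeated contracting with multiple non-myopic agents: Policy regret and limited liability. arXiv:2402.17108, 2024.
- S. Dobzinski, N. Nisan, M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. *Math. Oper. Res.*, 2010.
- S. Dobzinski, M. Schapira. An improved approximation algorithm for combinatorial auctions with submodular bidders. SODA, 2006.
- S. Esmaeili, S. Shin, A. Slivkins. Robust performance incentivizing algorithms for multi-armed bandits with strategic agents. AAAI, 2025.
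- U. Feige. On maximizing welfare when utility functions are subadditive. *SIAM J. Comput.*, 2009.
- I. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proc. AMS*, 1952.
- N. Golrezaei, M. Hajiaghayi, S. Shin. Optimal contest beyond convexity. arXiv:2604.04844, 2026.
- N. Haghtalab, T. Lykouris, S. Nietert, A. Wei. Learning in Stackelberg games with non-myopic agents. EC, 2022.
- X. Hu, M. Jagadeesan, M. I. Jordan, J. Steinhardt. Incentivizing high-quality content in online recommender systems. arXiv:2306.07479, 2023.
- M. Jagadeesan, N. Garg, J. Steinhardt. Supply-side equilibria in recommender systems. NeurIPS, 2023.
- I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. *Comput. Complexity*, 1999.
- M. Mladenov, E. Creager, O. Ben-Porat, K. Swersky, R. Zemel, C. Boutilier. Optimizing long-term social welfare in recommender systems: A constrained matching approach. ICML, 2020.
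- R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
- G. Neu, J. Olkhovskaya. Efficient and robust algorithms for adversarial linear contextual bandits. COLT, 2020.
- N. Nisan. The communication complexity of approximate set packing and covering. ICALP, 2002.
- R. Radner. Repeated principal-agent games with discounting. *Econometrica*, 1985.
- F. Yao, C. Li, D. Nekipelov, H. Wang, H. Xu. How bad is top-K recommendation under competing content creators? ICML, 2023.
- M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML, 2003.

## Appendix A: Main Lemma

**Proof of Lemma 5.** Drop the index $j$, and number the rounds of $J$ as $1,\dots,Z$. All expectations are conditional on what the producer knows when $J$ begins. Let $y_t$ be its expected equilibrium payoff in round $t$. Let $V_t=\sum_{s\ge t}\beta^{s-t}y_s$, where the sum runs to the end of the game.

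Producing $0$ from round $t$ onward gives nonnegative payoffs, so $0\le V_t\le H$. Since $y_t=V_t-\beta V_{t+1}$,
$$\sum_{t=1}^Zy_t=(1-\beta)\sum_{t=1}^ZV_t+\beta V_1-\beta V_{Z+1}.\tag{1}$$

Fix $t$ and let $m=Z-t+1$. Consider the deviation that uses the securing strategy from round $t$ to the end of $J$, and produces $0$ afterward. Let $Y_n\ge vn-B$ be its expected total payoff in its first $n\le m$ rounds. The deviation is not profitable, so summation by parts gives
$$V_t\ge(1-\beta)\sum_{n\ge1}\beta^{n-1}Y_{\min(n,m)}\ge vH(1-\beta^m)-B.$$
Substituting in (1),
$$\sum_{t=1}^Zy_t\ge v\sum_{m=1}^Z(1-\beta^m)-\frac{BZ}H-H\ge vZ-\frac{BZ}H-2H.\qquad∎$$

**Proof of Proposition 1.** Apply (1) to the whole game, so that $V_{T+1}=0$. Each producer's expected undiscounted payoff is then nonnegative, which is the viability constraint. In each round, the user is independent of the content. ∎

## Appendix B: Proofs for Section 3

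### B.1 Proof of Proposition 2

The users are $e_1,e_2,e_3$, with probabilities $\nu,\nu,1-2\nu$. Each producer has one nonzero content. Producer 1 can create $e_1/2$ at cost $1-\nu$, and producer 2 can create $(e_2+\nu^2e_3)/2$ for free. The plan in which both create, with $e_2$ sent to producer 2 and all other users to producer 1, is viable. Hence $\mathrm{OPT}\ge\nu$.

At an equilibrium, let $a_j$ be the expected fraction of rounds in which $j$ creates nonzero content, and let $x_j$ be the expected fraction in which it is recommended. Proposition 1 gives $x_1\ge(1-\nu)a_1$.

The rule that sends $e_1$ to producer 1 and the other users to producer 2 is optimal in every round. Against it, the platform loses $\nu^2/2$ whenever producer 2 creates content, user $e_3$ arrives, and $A^t\ne2$. Therefore
$$x_2\ge(1-2\nu)a_2-2\,\mathrm{Reg}/\nu^2.$$
Since $x_1+x_2\le1$, we obtain $(1-2\nu)(a_1+a_2)\le1+2\,\mathrm{Reg}/\nu^2$. The claim follows from $\mathbb EW\le\frac12\nu(1+\nu)(a_1+a_2)$. ∎

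### B.2 Proof of Theorem 3

The construction adapts those of Nisan (2002) and Dobzinski et al. (2010). Finding a common element of independent sets is known to require much communication (see Bauer et al., 2018). We prove the bound we need directly, using information and Hellinger distance in the manner of Bar-Yossef et al. (2004).

**The instance.** Set
$$\gamma=\frac{\alpha-\rho_P}4,\qquad D=\lfloor\gamma^2/\epsilon^2\rfloor,\qquad N=\lfloor e^{\gamma^2D/P}\rfloor,\qquad\theta=N^{-1/(2P)}.$$
Take $\epsilon$ small enough that $N\ge P$, $\theta\le1/2$ and $e^{-\sqrt N}\le\gamma$.

For each $i\in[N]$, partition $[D]$ into $S_{i,1},\dots,S_{i,P}$ by assigning coordinates uniformly and independently. For distinct $i_1,\dots,i_P$, each coordinate lies in $\bigcup_jS_{i_j,j}$ independently with probability $\rho_P$. Since $N^Pe^{-2\gamma^2D}<1$, Hoeffding's inequality lets us fix partitions such that
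$$\Big|\bigcup_jS_{i_j,j}\Big|\le(\rho_P+\gamma)D\quad\text{for all distinct }i_1,\dots,i_P.\tag{2}$$

Users are uniform on the standard basis. Producer $j$ privately receives $X_j\subseteq[N]$, where all events $i\in X_j$ are independent and have probability $\theta$. It can create $0$, or $\mathbf 1_{S_{i,j}}/\sqrt D$ for any $i\in X_j$, at no cost. Discount factors are arbitrary constants.

With probability at least $1-e^{-\sqrt N}$, some index belongs to every $X_j$, and then $\mathrm{OPT}=1/\sqrt D$. Thus
$$\alpha\,\mathbb E[\mathrm{OPT}]\ge(\rho_P+3\gamma)/\sqrt D.\tag{3}$$

**Collisions are unlikely.** Label each nonzero content of $j$ by the least $i\in X_j$ that yields it, and label zero content by $0$. A *collision* occurs if two producers ever use the same nonzero label.

Let $\mathcal T$ consist of all labels, together with the external randomness that determines the platform's coins, the users and the clicks. That randomness is independent of $X=(X_j)_j$, so
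$$I(X;\mathcal T)\le\Gamma:=TP\ln(N+1).$$
The likelihood of the labels is a product of factors, each depending on only one $X_j$. Hence the sets $X_j$ remain independent given $\mathcal T$.

Fix $j\ne j'$, and define
$$a_i=\mathbb P[i\in X_j\mid\mathcal T],\qquad b_i=\mathbb P[i\in X_{j'}\mid\mathcal T],\qquad F_i=(a_i-\theta)(b_i-\theta).$$
Conditional independence gives $\mathbb E[a_ib_i]=\theta^2$, so $\mathbb EF_i=0$.

Let $s_i=|\sqrt{a_i}-\sqrt\theta|$ and $t_i=|\sqrt{b_i}-\sqrt\theta|$. Mutual information is superadditive over independent bits, and KL divergence dominates squared Hellinger distance. Therefore $\sum_i\mathbb E[s_i^2+t_i^2]\le\Gamma$.

If $a_i>\theta>b_i$, then $a_i-\theta=s_i^2+2s_i\sqrt\theta$ and $\theta-b_i\le\min\{\theta,2t_i\sqrt\theta\}$. So
$$-F_i\le\theta s_i^2+4\theta s_it_i\le3\theta(s_i^2+t_i^2).$$
The case $b_i>\theta>a_i$ is symmetric. The positive and negative parts of $F_i$ have equal means, so $\sum_i\mathbb E(F_i)_+\le3\theta\Gamma$.

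A collision of $j$ and $j'$ at $i$ forces $a_i=b_i=1$, and hence $F_i\ge1/4$. Summing over pairs of producers, a collision has probability at most $6P^2\theta\Gamma$.

**Conclusion.** As $\epsilon\to0$, we have $\ln(1/\theta)\sim\gamma^4/(2P^2\epsilon^2)$. Take $b=\gamma^4/(3P^2)$. For small $\epsilon$ and $T\le e^{b/\epsilon^2}$, the collision probability is at most $\gamma$. Each user is independent of that round's content, so (2) gives $\mathbb EW\le(\rho_P+2\gamma)/\sqrt D$. By (3), the shortfall is at least $\gamma/\sqrt D\ge\epsilon$. ∎

### B.3 Proof of Proposition 4

The other producers have no choices, so the active producer faces a single-agent decision problem.

**(a)** Let its only nonzero content be $\theta=1/(2H)$, at cost $1$. Then $\mathrm{OPT}=\theta$. Its optimal continuation value is a function of the public history, with values in $[0,H]$. Creating $\theta$ instead of $0$ does not affect the current recommendation. It changes the law of the next public history by at most $\theta$ in total variation. The gain is therefore at most $\theta H=1/2$, which is less than the cost. So the producer always creates $0$.

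**(b)** Let $m=\lceil4^{s+1}/\alpha\rceil$. In instance $k\in\{0,\dots,m\}$, the content set is $\{0\}\cup\{1,2^{-1},\dots,2^{-m}\}$ and the cost is $2^kp$. Then $\mathrm{OPT}\ge2^{-k}$.

Let $V_k\in[0,T]$ be the producer's optimal utility, and let $W_k$ be the supremum of $\mathbb EW$ over equilibria. Every discount weight is at least $(1-1/H)^T\ge4^{-s}$, and expected welfare is at most expected average content. Type $k-1$ can imitate type $k$, so
$$V_{k-1}\ge V_k+2^{k-1}4^{-s}\,T\,W_k.$$
Summing gives $\sum_{k=1}^m2^kW_k\le2\cdot4^s$. Some $k$ therefore has $W_k\le\alpha2^{-k-1}$. Take $\zeta=\alpha2^{-m-1}$. ∎

## Appendix C: Proofs for Section 4

### C.1 Proof of Lemma 6

Set $m=\lceil2M/\delta\rceil$, $\delta'=\delta/(8m)$ and $\xi=4ML^{-1/4}$. In Steps 1 and 2, fix an epoch, and let $R$ and $U$ refer to that epoch's score.

**Step 1: Estimation.** Let $\bar p$ be the producer's average content in the first $L$ rounds of a trial. Let $\Sigma=\mathbb E[uu^\top]$, let $\hat\Sigma$ be its empirical version over these rounds, and let $\hat b=\frac1L\sum_tr^tu^t$.

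For any producer behavior, $\hat b-\Sigma\bar p$ and $\hat\Sigma-\Sigma$ are averages of $L$ martingale differences with second moment at most $1$. Their expected Euclidean and Frobenius norms are thus at most $L^{-1/2}$.

Up to terms not involving $p$, the empirical loss equals $p^\top\hat\Sigma p-2\langle\hat b,p\rangle$, and $\|p-\bar p\|_{\mathcal D}^2$ equals $p^\top\Sigma p-2\langle\Sigma\bar p,p\rangle$. The largest absolute difference between these two expressions on $\mathbb B$ has expectation at most $3L^{-1/2}$. Hence $\mathbb E\|\hat p-\bar p\|_{\mathcal D}^2\le7L^{-1/2}$. Since $R$ is $M$-Lipschitz in $\|\cdot\|_{\mathcal D}$ and $\hat R$ uses fresh users,
$$\mathbb E\|\hat p-\bar p\|_{\mathcal D}\le\xi,\qquad\mathbb E|\hat R-R(\bar p)|\le\xi.\tag{4}$$

**Step 2: Incentives.** Choose a finitely supported $X\in\mathcal C_j$ with
$$R(\mathbb EX)-\mathbb E\,c_j(X)\ge\max\{0,U-1/L\}.$$
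In particular, $\mathbb E\,c_j(X)\le M$. Consider the strategy that waits for the next trial, then creates independent copies of $X$ in the first $L$ rounds of each trial, and creates $0$ at all other times.

The clicks have the same law as under the constant content $\mathbb EX$. By (4), each complete trial yields expected payoff at least $v\ell$, where
$$v=\frac{1+U-\xi-2/L}{M+2}.$$
For large $L$ we have $v\in[0,1]$. Any $n$ consecutive rounds contain at least $n/\ell-2$ complete trials. The initial incomplete trial has nonnegative payoff, and the final one has expected payoff at least $-ML$. So the producer can secure $v$ with lag $3\ell$.

Under any strategy, a trial pays at most $L(1+\hat R-\bar c_j(\bar p))$. The epoch has at least $Z/(2m)$ rounds. For the selected trial, let
$$G=U-R(\bar p)+\bar c_j(\bar p)\ge0.$$
Lemma 5 and (4) give
$$\mathbb E\big[G+\|\hat p-\bar p\|_{\mathcal D}+|\hat R-R(\bar p)|\big]\le4\xi+\frac2L+(M+2)\Big(\frac{3\ell}{H_j}+\frac{4mH_j}Z\Big).$$
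Choosing first $L$ and then $Q$ polynomial in $M/\delta$ makes this at most $\delta\delta'/m$. By Markov's inequality, with probability at least $1-\delta$, all three quantities are at most $\delta'$ in all $m$ epochs. Assume this event.

**Step 3: Recovering the cost.** Let $p_i$ be the average content in the selected trial of epoch $i$. Let $U_i=U_j(\frac im\phi)$, so that $U_0=0$ and $U_1\ge0$. The content $p_i$ is $\delta'$-optimal for $U_i$. Using it as a candidate for the neighboring scores gives
$$U_{i-1}\ge U_i-\delta'-\frac{R_\phi(p_i)}m,\qquad U_{i+1}\ge U_i-\delta'+\frac{R_\phi(p_i)}m.$$
Sum the first inequality over $i\le m$ and the second over $i<m$. This yields
$$\Big|U_m-\frac1m\sum_iR_\phi(p_i)\Big|\le\frac Mm+m\delta'.$$
Each $\hat R_i/i$ is within $\delta'$ of $R_\phi(p_i)/m$, so $|\hat U-U_m|\le M/m+2m\delta'\le3\delta/4$.

Finally, $\bar c_j(p_m)\in[0,2M]$ is within $\delta'$ of $R_\phi(p_m)-U_m$. Hence $|\hat\kappa-\bar c_j(p_m)|\le3\delta/4+2\delta'\le\delta$, and $p_m$ is a witness. ∎

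### C.2 Proof of Lemma 7

Drop the index $j$. Under $\Pi'$, the producer is selected with probability $x'=(1-3P\sigma)x+3\sigma$. With standing $s$, its expected exposure is $\sigma x'+as$, where $a=(1-\sigma)x'\ge2\sigma$.

Let $\mathcal R$ be the set of pairs
$$(y,\kappa)=\Big(\mathbb E\big[\mathbf 1[\pi(u)=j]\langle u,p\rangle\big],\ \mathbb E\,c(p)\Big)$$
generated by responses to $\Pi'$ with finite expected cost. This set is convex. Using the affordable response on draws from $\Pi$, and $0$ otherwise, gives $(y^*,\kappa^*)\in\mathcal R$ with
$$y^*\ge h',\qquad\kappa^*\le x'-2\sigma\le a-\sigma.$$
Therefore $U:=\sup_{\mathcal R}[aS(y)-\kappa]\ge\sigma$.

**Step 1: Partial standing is suboptimal.** We claim that every $(y,\kappa)\in\mathcal R$ satisfies
$$aS(y)-\kappa\le U-\sigma(1-S(y)).\tag{5}$$
This is immediate if $S(y)\in\{0,1\}$. Otherwise $y=h'-3\sigma+\sigma S(y)$. Mix in $(y^*,\kappa^*)$ with weight $\theta=(1-S(y))/2$. The first coordinate becomes at least $y+2\sigma\theta=h'-2\sigma$, where $S$ equals $1$. The cost becomes at most $\kappa+\theta a$. Thus
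$$U\ge a-\kappa-\theta a=aS(y)-\kappa+\tfrac a2(1-S(y)),$$
which proves (5).

**Step 2: Audits are accurate.** In each round, the producer's behavior conditional on the entire preceding history is a response. Let $(y_b,\kappa_b)\in\mathcal R$ be the average of the resulting pairs over block $b$, and let $s_b$ be the standing during that block.

The error $\hat y-y_b$ is an average of $L$ martingale differences with second moment at most $1/\sigma$. Since $S$ is $(1/\sigma)$-Lipschitz,
$$\mathbb E|s_{b+1}-S(y_b)|\le\xi:=\sigma^{-3/2}L^{-1/2}.\tag{6}$$
Choose $L$ so that $\xi\le\sigma^2/6$.

**Step 3: Standing stays high.** Suppose the producer repeats a response whose value is within $\xi$ of $U$. Its expected cost per round is at most $1$. By (6), after at most $2L$ rounds it earns at least $v=\sigma x'+U-2\xi\in[0,1]$ per round in expectation. So it can secure $v$ with lag $4L$.

Let $n=\lfloor Z/L\rfloor$, and let $d=\frac1n\sum_b\mathbb E[1-S(y_b)]$ at equilibrium. By (5) and (6), the equilibrium average payoff over the $n$ blocks is
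$$\sigma x'+\frac1n\sum_b\mathbb E[as_b-\kappa_b]\le\sigma x'+U-\sigma d+\xi+\frac1n.$$
Lemma 5 now gives
$$\sigma d\le3\xi+\frac1n+\frac{4L}H+\frac{2H}{nL}.$$
For a suitable $Q=\mathrm{poly}(1/\sigma)$, this implies $d\le\sigma$.

**Step 4: Counting clicks.** The expected click rate in block $b$ is at least $\mathbb E[s_by_b]\ge\mathbb E[y_b-(1-s_b)]$. Also $y_b\ge h'-3\sigma-(1-S(y_b))$, as one sees by considering $S(y_b)>0$ and $S(y_b)=0$ separately.

Using $s_1=1$ and (6), the average click rate is at least $h'-3\sigma-2d-\xi\ge h'-6\sigma$. The final incomplete block costs at most $L/Z\le\sigma$. ∎

## Appendix D: Proofs for Section 5

We use the following bound of Zinkevich (2003). Consider any $n$ convex losses with subgradients bounded by $G$, on an interval of length at most $B$. Projected gradient descent with step size $B/(G\sqrt n)$ has average regret at most $BG/\sqrt n$.

### D.1 The proposal steps

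**Lemma 11.** *Fix $\mu\in[\sigma,2M]^P$.*

*(a) If all of its queries are $\delta$-accurate, the price step returns a lottery with $\mathbb E\Lambda_\mu(\hat{\mathbf p},\hat{\boldsymbol\kappa})\ge\rho_P\mathrm{OPT}-2\varepsilon$.*

*(b) With probability at least $1-\delta$ over the catalog, the following holds. If the medians and sample means are within $\delta$ of their targets and the last $P$ queries are $\delta$-accurate, then the catalog step returns a list with $\Lambda_\mu(\hat{\mathbf p},\hat{\boldsymbol\kappa})\ge\mathrm{OPT}-6\varepsilon$.*

In both steps, $\mu_jR_\phi$ is $1$-Lipschitz in $\|\cdot\|_{\mathcal D}$. An accurate answer therefore satisfies
$$\mu_jR_\phi(\hat p)-\mu_j\hat\kappa\ge\mu_jU_j(\phi)-5M\delta.\tag{7}$$
Note also that $11PM\delta\le\varepsilon$.

**Proof of (a).** Write $\rho=\rho_P$. We first recall the standard rounding inequality. For independent $X_1,\dots,X_P\in[0,1]$,
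$$\mathbb E\max_jX_j\ge\rho\min_{\lambda\in[0,1]}\Big(\lambda+\sum_j\mathbb E(X_j-\lambda)_+\Big).\tag{8}$$
To prove it, let $G(s)=\sum_j\mathbb P[X_j>s]$. The AM–GM inequality and concavity give
$$\mathbb P\big[\max_jX_j>s\big]\ge1-(1-G(s)/P)^P\ge\rho\min\{1,G(s)\}.$$
Integrate over $s\in[0,1]$, and take $\lambda=\inf\{s\ge0:G(s)\le1\}$.

For each user $u$, the price updates are gradient descent on the losses
$$f_u^i(\lambda)=\lambda+\sum_j\big(v_j(u,\hat p_j^i)-\lambda\big)_+.$$
The average regret is at most $P/M\le\varepsilon$. By (8), the returned lottery satisfies
$$\mathbb E\max_jv_j(u,\hat p_j)\ge\frac\rho{M^2}\sum_i\mathbb E_uf_u^i(\lambda^i(u))-\varepsilon.\tag{9}$$

Take any viable plan $(\mathbf p^*,u,A)$, with welfare $W^*$. Let $Y=\sum_j\mu_j\mathbb P[A=j]\le\mu_{\max}$. Viability gives $\sum_j\mu_j\mathbb E\,c_j(p_j^*)\le Y$. By (7), for each $i$,
$$\begin{aligned}\rho\,\mathbb E_uf_u^i(\lambda^i(u))-\sum_j\mu_j\hat\kappa_j^i&\ge\rho\,\mathbb E\Big[\lambda^i(u)+\sum_j\big(v_j(u,p_j^*)-\lambda^i(u)\big)_+\Big]-Y-\varepsilon\\&\ge\rho\,\mathbb E\max_jv_j(u,p_j^*)-Y-\varepsilon\\&\ge\rho\,(W^*+Y-\mu_{\max})-Y-\varepsilon.\end{aligned}$$
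Average over $i$, and use (9) together with the identity
$$\max_j\big(\langle u,p_j\rangle+\mu_j\big)=\mu_{\max}+\max_jv_j(u,p_j).$$
We obtain
$$\mathbb E\Lambda_\mu\ge\rho W^*+(1-\rho)(\mu_{\max}-Y)-2\varepsilon\ge\rho W^*-2\varepsilon.$$
Taking the supremum over viable plans proves (a). ∎

**Proof of (b).** Under any viable plan, the expectation of $\Lambda_\mu(\mathbf p,(c_j(p_j))_j)$ is at least the plan's welfare. So some fixed profile $\mathbf p^*$, with its true costs, has Lagrangian value $\Lambda^*\ge\mathrm{OPT}-\varepsilon$.

We first show that, with probability at least $1-\delta$, there are $z_1,\dots,z_P\in\mathcal Z$ such that
$$\sum_j\mathbb E_ud_j(u)\le\varepsilon,\qquad\text{where }d_j(u)=\big(|\langle u,z_j-p_j^*\rangle|-\varepsilon\big)_+.\tag{10}$$
This is clear for an $\varepsilon$-net.

For the random catalog, let $g$ be uniform on $\{\pm1\}^D$. The compact convex set $\{\mathbb E[s(g)g]:|s|\le1\}$ has support function $y\mapsto\mathbb E|\langle g,y\rangle|$. By Khintchine's inequality this is at least $\|y\|/2$, so the set contains $p_j^*/2$. By randomized rounding, there is a random sign $s$, correlated with $g$, such that $\mathbb E[2sg]=p_j^*$.

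Draw such a sign independently for each $g_i$ in a batch, and let $z_j=\frac2n\sum_is_ig_i$. For a unit vector $u$, the variable $|s\langle g,u\rangle|=|\langle g,u\rangle|$ is subgaussian with an absolute constant. Thus, for an absolute $c>0$,
$$\mathbb P\big[|\langle u,z_j-p_j^*\rangle|>t\big]\le2e^{-cnt^2}.$$
Integrating over $t\ge\varepsilon$ gives $\mathbb E\,d_j(u)\le e^{-cn\varepsilon^2}/(cn\varepsilon)\le\varepsilon/(2P)$ when $C_0$ is large. By Markov's inequality, each batch contains points satisfying (10) with probability at least $1/2$. The batches are independent, so (10) holds with probability at least $1-\delta$.

The targets defined by these points satisfy
$$\langle u,p_j^*\rangle-2\varepsilon-d_j(u)\le q_j(u)\le\langle u,p_j^*\rangle+d_j(u).$$
Using $p_j^*$ as a candidate in $U_j(\phi_{j,q_j})$,
$$\begin{aligned}\Psi(\mathbf q)&\ge\mathbb E\max_j(q_j+\mu_j)-\sum_j\mathbb E\big(q_j-\langle u,p_j^*\rangle\big)_+-\sum_j\mu_jc_j(p_j^*)\\&\ge\Lambda^*-4\varepsilon\ \ge\ \mathrm{OPT}-5\varepsilon.\end{aligned}$$

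Every estimate of $\Psi$ has error at most $3PM\delta$. So the chosen targets $\mathbf q'$ are within $6PM\delta$ of optimal. Pointwise in $u$,
$$\max_j\big(\langle u,\hat p_j\rangle+\mu_j\big)\ge\max_j(q_j'+\mu_j)-\sum_jq_j'+\sum_j\min\{q_j',\langle u,\hat p_j\rangle\}.$$
With (7), this gives $\Lambda_\mu(\hat{\mathbf p},\hat{\boldsymbol\kappa})\ge\Psi(\mathbf q')-5PM\delta\ge\mathrm{OPT}-6\varepsilon$. ∎

### D.2 Proof of Theorems 8 and 9

Let $\alpha=\rho_P$ for `BoostPrice` and $\alpha=1$ for `BoostCatalog`.

**The good event.** The number of slots is $\mathrm{poly}(P/\varepsilon)$ for `BoostPrice` and $|\mathcal Z|\cdot\mathrm{poly}(P/\varepsilon)$ for `BoostCatalog`. For large $C$, the assumptions on the horizons therefore allow us to apply Lemma 6 in every query slot and Lemma 7 in the final phase.

By Hoeffding's inequality, all sample means from a given sampling slot are within $\delta$ with probability at least $1-\delta$. This includes the $|\mathcal Z|^P$ means in a catalog step, because $\ln|\mathcal Z|\le\mathrm{poly}(P/\varepsilon)$.

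A producer knows its own earlier answers and the values $U_j(\phi)$. Hence each repeated estimate is within $\delta$ with probability at least $3/4$, conditionally on the outcomes of the earlier ones. By Azuma's inequality, all medians in a step are within $\delta$ with probability at least $1-\delta$.

Let $\mathcal G$ be the event that, in every iteration, the conditions of Lemma 11 hold and the estimates $\hat w_j^k,\hat x_j^k$ are within $\delta$. A union bound gives
$$\mathbb P[\mathcal G^c]\le KP(M^2+4)\delta\le\varepsilon.$$

**The quotas are high and affordable.** Assume $\mathcal G$. Let $\mu^k$ be the boosts in iteration $k$. By Lemma 11,
$$\sum_jw_j^k+\sum_j\mu_j^k(x_j^k-\kappa_j^k)\ge\alpha\,\mathrm{OPT}-6\varepsilon.$$

Let $w_j,x_j,\kappa_j$ denote averages over $k$. The boost updates are gradient descent on the losses $\mu_j(\hat x_j^k-\kappa_j^k)$. The average regret is at most $4M^2/\sqrt K=1/M$ per producer, and so at most $\varepsilon$ in total. Replacing $\hat x$ by $x$ costs at most $4PM\delta\le\varepsilon$. Hence, for every $\mu\in[\sigma,2M]^P$,
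$$\sum_jw_j+\sum_j\mu_j(x_j-\kappa_j)\ge\alpha\,\mathrm{OPT}-8\varepsilon.\tag{11}$$

Taking every $\mu_j=\sigma$ in (11) gives $\sum_jw_j\ge\alpha\,\mathrm{OPT}-9\varepsilon$. Therefore
$$\sum_jh_j\ge\sum_jw_j-3P\delta\ge\alpha\,\mathrm{OPT}-10\varepsilon.$$
Taking $\mu_j=2M$ for one producer and $\sigma$ for the others gives
$$2M(\kappa_j-x_j)\le1+\sigma+8\varepsilon\le3/2.$$
So $\kappa_j\le x_j+3\sigma/4$.

Every answer $(\hat p_j,\hat\kappa_j)$ in the support of the lotteries has a witness. Some random content in $\mathcal C_j$ has that witness as its mean and has expected cost at most $\hat\kappa_j+2\delta$. Given the drawn rule, let producer $j$ sample a list from its conditional law and use the corresponding random content. This response has click rate at least $(w_j-\delta)_+\ge h_j$. Its cost is at most $\kappa_j+2\delta\le x_j+\sigma$. So every quota is affordable.

**Welfare.** Whether $h_j$ is affordable depends only on $j$'s type and the public history, so $j$ knows it when `Quota` begins. Lemma 7 applies on this event, which contains $\mathcal G$. Off this event, clicks are nonnegative. Since $h_j\ge0$ and $P\sigma\le\varepsilon$, the expected welfare per round of the final phase is at least
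$$(1-3\varepsilon)\,\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_jh_j\Big]-7\varepsilon\ge\alpha\,\mathbb E[\mathrm{OPT}]-21\varepsilon.$$
That phase has at least $(1-\varepsilon)T$ rounds. Hence
$$\mathbb EW\ge\alpha\,\mathbb E[\mathrm{OPT}]-22\varepsilon=\alpha\,\mathbb E[\mathrm{OPT}]-\epsilon.$$

Finally, `BoostPrice` only solves convex least-squares problems to inverse-polynomial accuracy, replays polynomially many price updates, and samples from product distributions. It therefore runs in polynomial time. ∎
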